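\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem*{thmnonnum}{Theorem}
\newcommand\R{\mathbb R}
\newcommand\s{\mathbb S}
\newcommand\cZ{\mathcal Z}
\newcommand\one{\mathbf 1}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\lk{lk}
\DeclareMathOperator\sgn{sgn}

\title{A direct proof of the configuration space formula for the
Alexander polynomial in asymptotic homology $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Leturcq proved that the Conway weight system, applied to the perturbative
expansion of Chern--Simons theory, gives the Alexander polynomial of any
null-homologous long knot in a punctured rational homology $3$-sphere.
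We give a short direct proof, using propagators for which only wheels
contribute. We also reprove his identification of the Bott--Cattaneo--Rossi
invariants, by finding their diagrams in the expansion of a Lie algebra
weight system.
\end{abstract}

\section{Introduction}

The Feynman integrals of Witten's Chern--Simons theory \cite{Wit} were turned
into knot invariants by several authors, among whom Bott and Taubes \cite{BT}
and Altsch\"uler and Freidel \cite{AF}. They form a series
$\cZ=(\cZ_k)_{k\geq0}$ of combinations of Jacobi diagrams, whose coefficients
are integrals over configuration spaces. Building on work of Kontsevich and of
Kuperberg and Thurston \cite{KT}, Lescop \cite{Les1,Les2} constructed $\cZ$ in
all rational homology spheres.

Bar-Natan and Garoufalidis \cite{BNG} showed that the Conway weight system
$w_C$ extracts the Alexander polynomial $\Delta$ from the Kontsevich integral
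of a knot in $\R^3$. Their argument uses crossing changes, which do not
suffice in other manifolds. The general result is due to Leturcq \cite{Let3}.

\begin{thmnonnum}
Let $\psi$ be a null-homologous long knot in an asymptotic rational homology
$\R^3$. Then
\[\sum_{k\geq0}(w_C\circ\cZ_k)(\psi)\,h^k=\Delta_\psi(e^h).\]
\end{thmnonnum}

His proof goes through a second family of integrals, the
Bott--Cattaneo--Rossi (BCR) invariants $Z_{BCR,k}$ of \cite{Bott,CR,Let1},
and has two parts. A case-by-case study of diagrams in \cite{Let3} gives
\begin{equation}\label{e1}
Z_{BCR,k}=-w'_C\circ\cZ_k,
\end{equation}
where $w'_C$ is the connected part of $w_C$. A separate article \cite{Let2},
which also treats knots of higher dimension, constructs explicit propagating
chains and computes their intersections to obtain
\begin{equation}\label{e2}
\sum_{k\geq2}Z_{BCR,k}(\psi)\,h^k=-\log\Delta_\psi(e^h).
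\end{equation}

We prove the theorem without either formula and without BCR diagrams. We map
the knot to the trivial one by a degree one map, and take propagators that are
pulled back from $\R^3$ whenever one of their two points is near the knot.
They exist for a simple reason: the obstruction is antisymmetric in the two
points, and lies in a group where every class is symmetric. For suitable
Gauss forms on $\R^3$, only unions of wheels then contribute, and the
K\"unneth formula computes the integral of a wheel.

The closest earlier work is \cite{Let2}. The comparison with the trivial knot,
the use of parallel Seifert surfaces, and the resulting traces of products of
Seifert matrices all appear there for the BCR invariants. What is new here is
that these ideas apply to $\cZ$ itself, and that Lemma \ref{pullback} replaces
the construction of chains. Normalizing propagators by a cohomological
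argument goes back to \cite{KT}, and constraining the edges to distinct
directions goes back to Thurston \cite{Thu} and Poirier \cite{Poi}. Besides
classical topology, the proof uses only the fact that $w_C\circ\cZ$ is well
defined and the description of $w_C$ by Chmutov \cite{Chm} and Vaintrob
\cite{Vai}.

We then give an independent proof of Formula \eqref{e1}, the other main result
of \cite{Let3}. BCR diagrams turn out to be the terms of the weight system of
the oscillator Lie algebra, written with the Moyal product. The STU relation
and the vanishing on products, which occupy most of the proof in \cite{Let3},
follow at once. The oscillator algebra is a bosonic analogue of
$\mathfrak{gl}(1|1)$, and the link between such algebras and the Alexander
polynomial is well known \cite{FKV,Vai,BND}. So is the replica trick that we
use to isolate connected diagrams. Formula \eqref{e2} becomes a corollary.

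Section \ref{S2} contains the definitions and the precise statements. Section
\ref{S3} proves the theorem above, and Section \ref{S4} proves Formulas
\eqref{e1} and \eqref{e2}.

\section{Configuration space invariants and main statements}\label{S2}

Our sign and normalization conventions are those of \cite{Let3}. Cohomology
has real coefficients.

\subsection{Long knots and their Alexander polynomial}

Let $M$ be an oriented rational homology $3$-sphere in which a ball $B_\infty$
is identified with $\{|x|\geq1\}\cup\{\infty\}\subset\s^3$. Then
$M^\circ=M\setminus\{\infty\}$ is an \emph{asymptotic rational homology
$\R^3$}. A \emph{parallelization} is a trivialization of $TM^\circ$ that is
canonical on $B_\infty\setminus\{\infty\}$; there is always one. A \emph{long
knot} is an embedding $\psi\colon\R\to M^\circ$ with $\psi(t)=(0,0,t)$ for
$|t|\geq1$, which sends $[-1,1]$ outside the interior of $B_\infty$. It is
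\emph{null-homologous} if $K=\psi(\R)\cup\{\infty\}$ vanishes in
$H_1(M;\mathbb Z)$.

In that case, take a Seifert surface of $K$, of genus $g$, with a symplectic
basis of curves $\gamma_1,\dots,\gamma_{2g}$. Its Seifert matrix is
$V=(\lk(\gamma_p,\gamma_q^+))_{p,q}$, its intersection matrix is
$Q=V^T-V=(V-V^T)^{-1}$, and
\[\Delta_\psi(t)=\det\big(t^{1/2}V-t^{-1/2}V^T\big)=\Delta_\psi(t^{-1}).\]

\subsection{Jacobi diagrams and the Conway weight system}

A \emph{Jacobi diagram} of degree $k$ is a graph without loops, with $2k$
univalent or trivalent vertices, and with a total order on the univalent ones.
Multiple edges are allowed. We require a univalent vertex in each component,
since $w_C$ and $w'_C$ vanish by definition on the other diagrams. A
\emph{vertex-orientation} is a cyclic order of the half-edges at each
trivalent vertex.

Let $\mathcal A_k$ be the real span of vertex-oriented diagrams of degree $k$
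modulo the AS, IHX and STU relations \cite{BN}. The sign in STU is as follows.
Suppose that a trivalent vertex of $\Gamma$ is oriented by $(e,\ell,e')$ and
that $\ell$ leads to a univalent vertex $v$. Then
$\Gamma=\Gamma_{ee'}-\Gamma_{e'e}$, where $\Gamma_{ee'}$ is obtained by
deleting $\ell$ and letting $e$ and $e'$ end, in this order, at two
consecutive univalent vertices that replace $v$. Concatenation makes
$\mathcal A=\bigoplus_k\mathcal A_k$ an algebra.

For $n\geq2$, the \emph{wheel} $\Gamma_n$ is an oriented $n$-cycle, the
\emph{rim}, whose vertices are joined by \emph{spokes} to $n$ univalent
vertices, ordered along the rim. Each trivalent vertex is oriented by
(incoming edge, spoke, outgoing edge).

\begin{prop}[Chmutov \cite{Chm}; see also \cite{Vai}]\label{wc}
The Conway weight system $w_C$ is the only algebra morphism $\mathcal A\to\R$
that vanishes in degree one, vanishes on diagrams with more trivalent than
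univalent vertices, and satisfies $w_C(\Gamma_n)=-1-(-1)^n$ for $n\geq2$.
\end{prop}

For $k\geq1$, $\mathcal A_k$ is the direct sum of the span of connected
diagrams and the span of products of two non-empty diagrams \cite{BN}. The
linear form $w'_C$ equals $w_C$ on the first summand, and is zero on the
second one and on $\mathcal A_0$.

\subsection{Propagators and the perturbative invariant}

Let $C_2(M^\circ)$ be the compact manifold with corners obtained from $M^2$ by
blowing up $(\infty,\infty)$, and then $\infty\times M$, $M\times\infty$ and
the diagonal. Exchanging the two points defines an involution $T$. The map
$G(x,y)=(y-x)/|y-x|$ extends smoothly to $C_2(\R^3)$. A parallelization $\tau$
gives a map $G_\tau\colon\partial C_2(M^\circ)\to\s^2$. Over the diagonal,
$G_\tau$ is the direction from $x$ to $y$ read in $\tau$. Where a point is at
infinity, it is given by the same limits as $G$.

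Let $\delta$ be a $2$-form of integral one on $\s^2$ that is \emph{odd},
meaning that the antipodal map pulls it back to $-\delta$. A \emph{propagator}
with boundary form $\delta$ is a closed $2$-form $\omega$ on $C_2(M^\circ)$
such that $T^*\omega=-\omega$ and
$\omega|_{\partial C_2(M^\circ)}=G_\tau^*\delta$. It exists for every
$\delta$, and
\begin{equation}\label{elk}
\int_{\gamma\times\gamma'}\omega=\lk(\gamma,\gamma')
\end{equation}
for disjoint closed curves $\gamma,\gamma'$ in $M^\circ$
\cite[Section 2]{Les1}.

The configuration space $C_\Gamma$ of a Jacobi diagram consists of the
injections $v\mapsto x_v$ of its vertices into $M^\circ$ such that the
univalent vertices go to points $\psi(t_v)$, with $t_v$ increasing in $v$.
Orient the vertices and the edges of $\Gamma$. Attach the form $dt_v$ to the
half-edge at a univalent vertex $v$. At a trivalent vertex $v$, attach the
differentials $dX_v^1,dX_v^2,dX_v^3$ of oriented coordinates of $x_v$ to the
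three half-edges, in their cyclic order. The product over the edges of
(tail form)$\,\wedge\,$(head form) orients $C_\Gamma$.

Fix a family $F=(\omega_1,\dots,\omega_{3k})$ of propagators for $\tau$. A
\emph{numbering} of a degree $k$ diagram is an injection $j$ of its edge set
$E(\Gamma)$ into $\{1,\dots,3k\}$. Set
\begin{gather}
I^F(\Gamma,j)=\int_{C_\Gamma}\ \bigwedge_{e=(v,w)}\omega_{j(e)}(x_v,x_w),
\notag\\
\cZ_k^F(\psi,\tau)=\sum_{(\Gamma,j)}\frac{(3k-|E(\Gamma)|)!}{(3k)!}\,
I^F(\Gamma,j)\,[\Gamma]\in\mathcal A_k,\label{eZ}
\end{gather}
where the sum is over isomorphism classes of numbered unoriented diagrams of
degree $k$, and $\cZ_0^F=1$. The integrals converge absolutely, as the forms
extend to compactifications. They do not depend on the edge-orientation, and
$I^F(\Gamma,j)[\Gamma]$ does not depend on the vertex-orientation.

\begin{theo}[Lescop]\label{inv}
For $w=w_C$ or $w'_C$, the number $w(\cZ_k^F(\psi,\tau))$ is independent of
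$F$ and $\tau$, and is a diffeomorphism invariant of $(M^\circ,\psi)$. It is
denoted by $(w\circ\cZ_k)(\psi)$.
\end{theo}

This statement defines the invariants that we shall compute. It comes from the
invariance theorems of \cite{Les2}, since the anomalies vanish in even degree
and $w$ vanishes in odd degree.\footnote{See Theorems 12.18 and 12.32 and
Propositions 10.14 and 10.20 of \cite{Les2}, numbered as quoted in
\cite{Let3}, whose formulation we follow. If one defines $\cZ$ with the
rotation-invariant form $\delta$ only, then other forms are allowed when
$\psi$ is straight with respect to $\tau$ in Lescop's sense. This is the case
in Section \ref{S3}, where $\psi'$ is constant in $\tau$.}

\subsection{BCR diagrams and invariants}

A \emph{BCR diagram} $B$ is built from an oriented cycle of length at least
two, each of whose edges is declared \emph{internal} or \emph{external}.
Wherever two consecutive edges have the same type, one attaches a \emph{leg},
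which is an external edge coming from a new univalent vertex. This is
equivalent to the description by five vertex types in \cite{Let3}. The degree
is half the number of vertices. Let $\varepsilon(B)$ be $-1$ to the power of
the number of external edges on the cycle.

Erase the internal edges, and order the univalent vertices of the remaining
graph by an order $\rho$. The result is a Jacobi diagram $B_\rho$, whose
trivalent vertices we orient by (incoming cycle edge, leg, outgoing edge).
Then
\begin{equation}\label{eBCR}
Z^F_{BCR,k}(\psi,\tau)=\sum_{(B,j)}\sum_\rho
\frac{(3k-|E(B_\rho)|)!}{(3k)!}\,\varepsilon(B)\,I^F(B_\rho,j)
\prod_{(v,w)}\frac{\sgn(\rho(w)-\rho(v))}2 .
\end{equation}
Here $(B,j)$ runs over the isomorphism classes of degree $k$ BCR diagrams with
numbered external edges, and $(v,w)$ runs over the internal edges. This is the
definition of \cite{Let3}, with each configuration space cut according to the
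order of the points on the knot.

\subsection{Main statements}

\begin{theo}\label{thA}
If $\psi$ is a null-homologous long knot in $M^\circ$, then
\[\sum_{k\geq0}(w_C\circ\cZ_k)(\psi)\,h^k=\Delta_\psi(e^h).\]
\end{theo}

\begin{theo}\label{thB}
For every long knot $\psi$ in $M^\circ$, every $k\geq2$, and all $\tau$ and
$F$,
\[Z^F_{BCR,k}(\psi,\tau)=-w'_C\big(\cZ_k^F(\psi,\tau)\big)
=-(w'_C\circ\cZ_k)(\psi).\]
\end{theo}

\begin{cor}\label{corC}
If $\psi$ is null-homologous, then
\[\log\Delta_\psi(e^h)=\sum_{k\geq2}(w'_C\circ\cZ_k)(\psi)\,h^k
=-\sum_{k\geq2}Z_{BCR,k}(\psi)\,h^k.\]
\end{cor}

\section{Proof of Theorem \ref{thA}}\label{S3}

\subsection{Pulling back propagators from the trivial knot}

Let $(r,\theta,z)$ be the cylindrical coordinates of $\R^3$, and set
$J=(0,3\pi/2)$. After a small isotopy, $\psi((-1,1))$ is disjoint from
$B_\infty$.

\begin{lm}\label{model}
There are an open solid torus $N\supset B_\infty\cup K$ in $M$, a smooth map
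$f\colon M\to\s^3$ and a parallelization $\tau$ with the following properties.
\begin{enumerate}
\item The map $f$ embeds $N$, is the identity on $B_\infty$, and sends
$\psi(t)$ to $(0,0,t)$. Moreover $f^{-1}(f(N))=N$.
\item The part of $M\setminus K$ where $\theta\circ f\in J$ is a product
$\Sigma\times J$ with second coordinate $\theta\circ f$, and each
$\Sigma_\theta=\Sigma\times\{\theta\}$ is the interior of a Seifert surface
of $K$.
\item On $N\setminus\{\infty\}$, $\tau$ is the pull-back under $f$ of the
canonical parallelization.
\end{enumerate}
\end{lm}

\begin{proof}
The union of $B_\infty$ and the vertical axis has a regular neighborhood in
$\s^3$ whose exterior is a solid torus of revolution $D\times\s^1$. Let $f$
identify a regular neighborhood $\overline N$ of $B_\infty\cup K$ with it, as
prescribed in 1. Since $K$ is null-homologous, we can twist this
identification around $K$ so that $\partial D\times\{0\}$ bounds a connected
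oriented surface $\Sigma'$ in $M\setminus N$. Take a collar
$\Sigma'\times[0,3\pi/2]$ that extends $\partial D\times[0,3\pi/2]$. On this
collar, define $f$ as the product of a map $\Sigma'\to D$ extending the
identity of $\partial D$ with the identity of the interval. Extend $f$
smoothly over the rest of $M$, with values in the ball
$D\times[3\pi/2,2\pi]$. This gives 1 and 2.

Let $\tau_N$ be the pulled-back parallelization, and let $\tau'$ be any
parallelization of $M^\circ$. They differ by a map
$\overline N\to GL_3^+(\R)$, constant on $B_\infty$. The only obstruction to
deforming $\tau'$ to $\tau_N$ on $\overline N$, relative to $B_\infty$, is the
image of the longitude $\partial\Sigma'$ in
$\pi_1(GL_3^+)=H_1(GL_3^+;\mathbb Z)=\mathbb Z/2$. It vanishes if $\tau_N$
extends from $\partial\Sigma'$ over $\Sigma'$. Along $\partial\Sigma'$, the
frame $\tau_N$ consists of $\partial_r$, $\partial_z$ and a normal vector to
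$\Sigma'$. The obstruction to extending $(\partial_r,\partial_z)$ as a frame
of $T\Sigma'$ is $\pm(\chi(\Sigma')-\chi(D))\in\pi_1(GL_2^+)=\mathbb Z$. It is
even, so it dies in $\pi_1(GL_3^+)$.
\end{proof}

From now on we write $r,\theta,z$ for $r\circ f$, $\theta\circ f$, $z\circ f$,
and orient $\Sigma$ so that $\Sigma\times J$ has the orientation of $M$. Set
$\Phi(x,y)=G(f(x),f(y))$ for $x,y\in M^\circ$ with $f(x)\neq f(y)$. Fix an
open neighborhood $N'$ of $K$ whose closure lies in $N$.

\begin{lm}\label{pullback}
For every odd form $\delta$ of integral one, there is a propagator that equals
$\Phi^*\delta$ at all pairs with at least one point in $N'$.
\end{lm}

\begin{proof}
Let $U\subset C_2(M^\circ)$ be the preimage of the open set
$O=(N\times M)\cup(M\times N)$, and let
$\partial U=U\cap\partial C_2(M^\circ)$. By parts 1 and 3 of Lemma
\ref{model}, $\Phi$ extends smoothly to $U$ and equals $G_\tau$ on
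$\partial U$. Let $\omega'$ be any propagator with boundary form $\delta$.
Then $\omega'-\Phi^*\delta$ defines a class in $H^2(U,\partial U)$ that $T$
sends to its opposite.

We claim that $T$ acts trivially on this group. By excision the group is
$H^2(O,S)$, where $S$ is the one-point union of $\infty\times M$,
$M\times\infty$ and the diagonal of $N$. We have $H^2(N\times M)=0$, and
$H^1(N\times M)\oplus H^1(M\times N)\to H^1(N\times N)$ is onto. So
$H^2(O)=0$ by Mayer--Vietoris, and $H^2(O,S)$ is a quotient of $H^1(S)$. As
$H^1(M)=0$, the group $H^1(S)$ is that of the diagonal of $N$, which $T$ fixes
pointwise. This proves the claim.

Hence $\omega'-\Phi^*\delta=d\xi$ on $U$, with $\xi|_{\partial U}=0$.
Replacing $\xi$ by $(\xi-T^*\xi)/2$, we may assume that $T^*\xi=-\xi$. Let
$\zeta$ be a smooth symmetric function on $M^2$, supported in $O$ and equal to
$1$ on $(N'\times M)\cup(M\times N')$. The form $\omega'-d(\zeta\xi)$ is the
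required propagator.
\end{proof}

\subsection{Reduction to wheels}

Fix $k\geq1$ and disjoint compact intervals $J_1,\dots,J_{3k}$ in $(0,\pi/2)$.
Let $\varphi$ and $u$ be the longitude and the height on $\s^2$, and set
\[\delta_j=a_j(\varphi)\,b(u)\,d\varphi\wedge du .\]
Here $a_j\geq0$ is smooth, $\pi$-periodic and supported in
$J_j+\pi\mathbb Z$, with $\int_0^{2\pi}a_j=\int_Ja_j=1$. The function $b$ is
smooth, even and supported in $[-\frac12,\frac12]$, with integral one. The
forms $\delta_j$ are odd. We compute $w_C\circ\cZ_k$ with the propagators
$\omega_j$ that Lemma \ref{pullback} associates with them.

Consider an edge numbered $j$ from a univalent vertex $\psi(t)$ to a point
$x$. If $x\in K$, then $\Phi(\psi(t),x)$ is a pole and the form of the edge
vanishes. Otherwise this form is
\begin{equation}\label{espoke}
\omega_j(\psi(t),x)=a_j(\theta(x))\,b(u)\,d\theta(x)\wedge du,
\qquad u=\frac{z(x)-t}{\sqrt{r(x)^2+(z(x)-t)^2}} .
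\end{equation}

\begin{lm}\label{wheels}
If $w_C(\Gamma)I^F(\Gamma,j)\neq0$, then the graph $\Gamma$ is a disjoint
union of wheels. On such a union, $w_C$ is the product of its values on the
wheels, whatever the order of the univalent vertices.
\end{lm}

\begin{proof}
The integrand vanishes if an edge joins two univalent vertices. It also
vanishes if a trivalent vertex has two univalent neighbors, because the $a_j$
have disjoint supports. So taking the neighbor is an injection from univalent
to trivalent vertices. As $w_C(\Gamma)\neq0$, it is a bijection, and $\Gamma$
is a union of wheels.

By STU, exchanging two consecutive univalent vertices changes such a union by
a diagram with more trivalent than univalent vertices. This does not affect
$w_C$, so we may order the vertices as in a product.
\end{proof}

\subsection{The integral of a wheel}

Consider a wheel with rim vertices $x_i$ and univalent vertices $\psi(t_i)$,
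for $i\in\mathbb Z/n$. Let $l_i$ be the number of the spoke from $\psi(t_i)$
to $x_i$, and let $m_i$ be that of the edge from $x_i$ to $x_{i+1}$. These
$2n$ numbers are distinct. With the matrices $V$ and $Q$ of $\Sigma$, set
$A=VQ$, so that $V^TQ=A-1$, and define
\[R(\theta_1,\dots,\theta_n)
=\Tr\prod_{i\in\mathbb Z/n}\big(A-\one_{\theta_{i+1}<\theta_i}\big).\]

\begin{lm}\label{rim}
If $\theta_i\in J$ lies in the support of $a_{l_i}$ for every $i$, then
\[\int_{\Sigma_{\theta_1}\times\dots\times\Sigma_{\theta_n}}\
\bigwedge_i\omega_{m_i}(x_i,x_{i+1})=-R(\theta_1,\dots,\theta_n).\]
\end{lm}

\begin{proof}
The map $f$ sends the surfaces $\Sigma_{\theta_i}$ to disjoint open
half-planes. On $\Sigma_{\theta_i}\times\Sigma_{\theta_{i+1}}$ we can
therefore write
\[\omega_{m_i}=\kappa_i+\beta_i,\qquad\kappa_i=\Phi^*\delta_{m_i}.\]
The form $\beta_i$ is closed, and has compact support by Lemma \ref{pullback}.
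The form $\kappa_i$ is exact, since it comes from a closed form on a product
of two half-planes. We expand $\bigwedge_i(\kappa_i+\beta_i)$ and look at
three kinds of terms.

\emph{The term without any $\beta_i$.} The longitude of $\Phi(x_i,x_{i+1})$ is
the argument of
\[r(x_{i+1})\,e^{\sqrt{-1}\,\theta_{i+1}}-r(x_i)\,e^{\sqrt{-1}\,\theta_i},\]
which is a function of $s_i=\log r(x_{i+1})-\log r(x_i)$ alone. So $\kappa_i$
is a multiple of $ds_i$. Since $\sum_is_i=0$, we get $\bigwedge_i\kappa_i=0$.

\emph{The mixed terms.} When $s_i\to\pm\infty$, this longitude tends to
$\theta_{i+1}$ or to $\theta_i+\pi$, and neither is in the support of
$a_{m_i}$. So $s_i$ is bounded on the support of $\kappa_i$. There we also
have $|z(x_{i+1})-z(x_i)|\leq r(x_i)+r(x_{i+1})$, by the choice of $b$. The
map $(r,z)\colon\Sigma_\theta\to(0,\infty)\times\R$ is proper. Thus, on the
support of $\kappa_i$, if one of $x_i,x_{i+1}$ stays in a compact set, so does
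the other.

Now remove one factor $\kappa_i$ from a mixed term. The remaining edges form a
path through all the vertices of the rim, and one of them carries a compactly
supported form. Their product is therefore a closed form with compact support.
As $\kappa_i$ is exact, the term integrates to zero by Stokes' theorem.

\emph{The term $\bigwedge_i\beta_i$.} Its integral depends only on the classes
of the $\beta_i$ in
$H^2_c(\Sigma\times\Sigma)=H^1_c(\Sigma)\otimes H^1_c(\Sigma)$. Choose closed
compactly supported $1$-forms $\alpha_1,\dots,\alpha_{2g}$ on $\Sigma$ whose
periods $\int_{\gamma_p}\alpha_q$ form the identity matrix. They give a basis
of $H^1_c(\Sigma)$, and $\int_\Sigma\alpha_p\wedge\alpha_q=Q_{pq}$. So we may
replace $\beta_i$ by
$\sum_{p,q}(L_i)_{pq}\,\alpha_p(x_i)\wedge\alpha_q(x_{i+1})$, where
\[(L_i)_{pq}=\int_{\gamma_p\times\gamma_q}\beta_i
=\lk\big(\gamma_p\times\{\theta_i\},\gamma_q\times\{\theta_{i+1}\}\big)\]
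by \eqref{elk} and the exactness of $\kappa_i$. Thus $L_i=V$ if
$\theta_i<\theta_{i+1}$, and $L_i=V^T$ otherwise. Moving the last of the $2n$
one-forms to the front costs a sign and groups them by vertex. The integral is
$-\Tr(L_1Q\cdots L_nQ)=-R(\theta_1,\dots,\theta_n)$.
\end{proof}

\begin{lm}\label{wheel}
The integrals of the numbered wheel, summed over all the orders of its
univalent vertices, add up to
\[(-1)^n\int_{J^n}R(\theta_1,\dots,\theta_n)
\prod_ia_{l_i}(\theta_i)\,d\theta_i .\]
\end{lm}

\begin{proof}
The configuration spaces for the various orders fill $(M^\circ\times\R)^n$ up
to a set of measure zero. They are oriented by
\[\bigwedge_i(dt_i\wedge dX_i^2)\wedge\bigwedge_i(dX_i^3\wedge dX_{i+1}^1)
=-\bigwedge_i(dX_i^1\wedge dX_i^2\wedge dX_i^3\wedge dt_i).\]
By \eqref{espoke}, the integrand vanishes outside
$(\Sigma\times J\times\R)^n$. The $i$-th spoke supplies $d\theta_i$ and is the
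only factor that involves $t_i$. As $t_i$ runs over $\R$, the height $u$
decreases from $1$ to $-1$, so integration in $t_i$ turns this factor into
$-a_{l_i}(\theta_i)\,d\theta_i$. Now apply Fubini's theorem and Lemma
\ref{rim}, whose sign cancels that of the orientation.
\end{proof}

\subsection{Summing the wheels}

For $n\geq1$, set $c_n=\int_{[0,1]^n}R(\theta_1,\dots,\theta_n)\,d\theta$.

Let $\Gamma$ be the unordered graph of degree $k$ that consists of $\mu_n$
wheels with $n$ spokes, for $n\geq2$. Its automorphism group has order
$\prod_n(2n)^{\mu_n}\mu_n!$. It acts freely on the pairs (order of the
univalent vertices, numbering), and the orbits are the terms of \eqref{eZ}
with underlying graph $\Gamma$. The sum over the orders gives a product of
integrals as in Lemma \ref{wheel}, one for each wheel.

The coefficient in \eqref{eZ} takes the average over the numberings. The
average of the measures $\prod_{i=1}^ka_{l_i}(\theta_i)\,d\theta_i$ is a
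probability measure on $J^k$, invariant under permutations and carried by
tuples of distinct numbers. So all relative orders of the $\theta_i$ are
equally likely. Since $R$ depends only on the relative order, we may use the
Lebesgue measure on $[0,1]^k$ instead, and the average is
$\prod_n((-1)^nc_n)^{\mu_n}$. By Lemma \ref{wheels}, $\Gamma$ contributes
\[\prod_n\frac1{\mu_n!}\left(\frac{(-1)^nc_n\,w_C(\Gamma_n)}{2n}\right)^{\mu_n}\]
to $(w_C\circ\cZ_k)(\psi)$. This holds for every $k$, so
\begin{equation}\label{eexp}
\sum_{k\geq0}(w_C\circ\cZ_k)(\psi)\,h^k
=\exp\Big(-\sum_{n\geq2\text{ even}}\frac{c_n}n\,h^n\Big).
\end{equation}

\begin{lm}\label{series}
We have $\displaystyle\sum_{n\geq1}\frac{c_n}n\,h^n=gh-\log\Delta_\psi(e^h)$.
\end{lm}

\begin{proof}
The number of $i\in\mathbb Z/n$ with $\theta_{i+1}<\theta_i$ is the sum of the
fractional parts of the $\theta_{i+1}-\theta_i$. So $R$ is invariant under
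simultaneous rotation in $\R/\mathbb Z$, and we may fix $\theta_n=0$ in the
integral $c_n$. This gives $c_n=\Tr Y_{n-1}(0)$, where
\[Y_0(t)=A,\qquad Y_{m+1}(t)=\int_0^1Y_m(s)\,(A-\one_{t<s})\,ds .\]
The series $Y=\sum_mY_mh^m$ has coefficients that are polynomials in $A$, and
satisfies
\[Y(t)=A+hA\int_0^1Y-h\int_t^1Y .\]
Differentiating in $t$ gives $Y(t)=e^{ht}Y(0)$. Setting $t=0$ then gives
$Y(0)=A+(A-1)(e^h-1)Y(0)$. Hence
\[\sum_{n\geq1}c_nh^{n-1}=\Tr\frac{Ae^{-h}}{1-A+Ae^{-h}}
=-\frac d{dh}\log\det(1-A+Ae^{-h}).\]
Finally, $1-A+Ae^{-h}=(e^{-h}V-V^T)Q$ has determinant
$e^{-gh}\Delta_\psi(e^h)$.
\end{proof}

The series $\log\Delta_\psi(e^h)$ is even, so Formula \eqref{eexp} and Lemma
\ref{series} prove Theorem \ref{thA}.\qed

\section{Proof of Theorem \ref{thB}}\label{S4}

\subsection{BCR diagrams and the oscillator algebra}

A \emph{BCR structure} on a vertex-oriented Jacobi diagram $\Gamma$ is an
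orientation of its edges, which are declared external, together with a set of
internal edges between its univalent vertices, such that the result is a
disjoint union of BCR diagrams. Identify the univalent vertices with
$1,2,\dots$ by their order. The \emph{weight} of the structure is the product
of
\begin{itemize}
\item $-1$ for each external edge on a cycle,
\item $\frac12\sgn(w-v)$ for each internal edge from $v$ to $w$,
\item $-1$ for each trivalent vertex of $\Gamma$ whose orientation is opposite
to (incoming cycle edge, leg, outgoing edge).
\end{itemize}
Let $W(\Gamma)\in\R[\nu]$ be the sum over the BCR structures of their weight
times $\nu^{\text{number of cycles}}$, and let $w_{BCR}(\Gamma)$ be the
coefficient of $\nu$. Numbered Jacobi diagrams have no non-trivial
automorphisms, so grouping the terms of \eqref{eBCR} according to $(B_\rho,j)$
gives, as in \cite{Let3},
\begin{equation}\label{egroup}
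Z^F_{BCR,k}(\psi,\tau)=\sum_{(\Gamma,j)}\frac{(3k-|E(\Gamma)|)!}{(3k)!}\,
I^F(\Gamma,j)\,w_{BCR}(\Gamma).
\end{equation}

\begin{prop}\label{osc}
The map $W$ defines an algebra morphism $\mathcal A\to\R[\nu]$.
\end{prop}

\begin{proof}
It suffices to prove this after setting $\nu$ equal to an arbitrary positive
integer $d$. The Weyl algebra is $\R[p_1,q_1,\dots,p_d,q_d]$ with the
associative Moyal product. The product $P_1\star\dots\star P_m$ is obtained by
applying
\begin{equation}\label{emoyal}
\exp\Big(\sum_{v\neq w}\frac{\sgn(w-v)}2
\sum_{c=1}^d\partial_{p_c}^{(v)}\partial_{q_c}^{(w)}\Big)
\end{equation}
to $P_1\otimes\dots\otimes P_m$ and multiplying the factors, where
$\partial^{(v)}$ acts on $P_v$.

The elements $1$, $p_c$, $q_c$ and $H=\sum_cp_cq_c$ span the oscillator Lie
algebra $\mathfrak g$, whose non-zero brackets are $[p_c,q_c]=1$,
$[H,p_c]=-p_c$ and $[H,q_c]=q_c$. Give it the symmetric bilinear form whose
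non-zero values on this basis are $\langle1,H\rangle=1$ and
$\langle p_c,q_c\rangle=-1$. The trilinear form
$\eta(x,y,z)=\langle[x,z],y\rangle$ satisfies
\[\eta(p_c,H,q_c)=\eta(H,q_c,p_c)=\eta(q_c,p_c,H)=1,\]
and vanishes on the basis triples that are not permutations of these. So
$\eta$ is alternating, which means that the bilinear form is invariant.

We apply the usual construction of Lie algebra weight systems (\cite{BN}; see
also \cite[Section 4]{Vai}). Place the inverse of the bilinear form,
\[1\otimes H+H\otimes1-\sum_c(q_c\otimes p_c+p_c\otimes q_c),\]
on each edge, contract with $\eta$ at the trivalent vertices, and multiply the
remaining factors in the order of the univalent vertices. The order of the
arguments of $\eta$ matches our sign in STU. This gives an algebra morphism
from $\mathcal A$ to the center of the enveloping algebra of $\mathfrak g$.
In the Weyl algebra, the image of $\Gamma$ commutes with all the $p_c$ and
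$q_c$, so it is a constant. We show that this constant is $W(\Gamma)(d)$.

Choose one term on each edge, and orient the edge from $1$ to $H$, or from
$q_c$ to $p_c$. Edges of the second kind carry a sign $-1$. In a non-zero
contribution, each trivalent vertex sees $p_c$, $H$ and $q_c$ for some $c$.
In particular, edges of the first kind start at univalent vertices. Now
evaluate the Moyal product at $p=q=0$, expanding each $H$ into its monomials
$p_cq_c$. By \eqref{emoyal}, we must sum over the ways of drawing an internal
edge from each letter $p_c$ to a letter $q_c$ at another univalent vertex,
using every letter once, with a factor $\frac12\sgn(w-v)$ for each such edge.

The resulting graphs are exactly the BCR structures on $\Gamma$, the legs
being the edges of the first kind. Each comes with its weight and with an
index $c$ that is constant along each cycle and otherwise free. Summing over
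the indices gives $W(\Gamma)(d)$.
\end{proof}

\subsection{Identification with the Conway weight system}

\begin{prop}\label{ident}
We have $W|_{\nu=-1}=w_C$ and $w_{BCR}=-w'_C$.
\end{prop}

\begin{proof}
In a BCR structure each trivalent vertex of $\Gamma$ has its own leg, so $W$
vanishes on diagrams with more trivalent than univalent vertices. The diagram
of degree one has two structures, with opposite weights. On a wheel all the
spokes must be legs, and the two orientations of the rim give
$W(\Gamma_n)=((-1)^n+1)\nu$. Propositions \ref{osc} and \ref{wc} now show that
$W|_{\nu=-1}=w_C$.

If $\Gamma$ is connected and non-empty, every structure has one cycle, so
$W(\Gamma)=\nu\,w_{BCR}(\Gamma)$ and $w_{BCR}(\Gamma)=-w_C(\Gamma)$. For any
non-empty $\Gamma$, the polynomial $W(\Gamma)$ is divisible by $\nu$. On a
product of two non-empty diagrams, $W$ is therefore divisible by $\nu^2$, and
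$w_{BCR}$ vanishes. It also vanishes on the empty diagram.
\end{proof}

Formula \eqref{egroup} and Proposition \ref{ident} prove Theorem
\ref{thB}.\qed

\begin{proof}[Proof of Corollary \ref{corC}]
The form $w'_C=-w_{BCR}$ vanishes on diagrams with more trivalent than
univalent vertices. As in Lemma \ref{wheels}, only unions of wheels contribute
to $w'_C\circ\cZ_k$, and they may be reordered into products. So the
computation of Section \ref{S3} keeps only the single wheels, and gives the
exponent in \eqref{eexp}. Lemma \ref{series} and Theorem \ref{thB} conclude.
\end{proof}

\end{document}
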